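\documentclass[11pt,a4paper]{article}
\usepackage[hidelinks]{hyperref}
\usepackage[margin=3cm]{geometry}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\SELECT}{\textsc{select}}
\newcommand{\STEP}{\textsc{step}}
\newcommand{\ZIP}{\textsc{zip}}
\newcommand{\home}{\mathrm{home}}
\newcommand{\lo}{\mathrm{lo}}
\newcommand{\hi}{\mathrm{hi}}
\newcommand{\V}{\mathcal{V}}
\newcommand{\ceil}[1]{\left\lceil #1 \right\rceil}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}

\begin{document}

\title{Balancing Comparison Trees}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Fredman~\cite{Fredman76} proved that $n$ keys can be sorted with $\lg N+2n$ comparisons if their order is one of $N$ given permutations. Recently Miltersen~\cite{Miltersen26} showed that a recursion of median cuts with $N$ possible outcomes can be carried out with $O(\lg N+n\lg\lg n)$ comparisons, which gave a deterministic algorithm for set maxima below the sorting bound. In both cases the information-theoretic lower bound $\lg N$ is nearly attained for a particular kind of problem.

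We prove such a bound for all comparison algorithms. Every comparison tree on $n$ keys with $N$ leaves can be simulated deterministically with $O(\lg N+n\lg\lg n)$ comparisons in the worst case, whatever its depth. The same holds if a node may ask for the minimum, the maximum, or any other order statistic of an arbitrary set of keys, together with the partition of the set around it. The bound is optimal whenever $\lg N\geq n\lg\lg n$. We also show that the tree is needed: identifying the part of the input in a partition of the permutations into $2^{o(n)}$ partial orders can require $\Omega(n\lg n)$ comparisons.
\end{abstract}

\section{Introduction}

An algorithm that distinguishes $N$ outcomes by comparing keys makes at least $\lg N$ comparisons on some input.\footnote{Logarithms are to base two.} In 1976 Fredman~\cite{Fredman76} asked how good this bound is. He showed that it is usually very weak when the outcomes are arbitrary sets of permutations, and that it is tight up to an additive $2n$ when they are single permutations. Since then the bound has been matched for a number of problems lying between these extremes, each time by an argument designed for the problem.

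One can ask the question for all problems at once, by counting the executions of an algorithm. Suppose that a problem is solved by a comparison tree with only $2^{O(n)}$ leaves. The tree may have depth $\Theta(n^2)$. Can the problem always be solved with $o(n\lg n)$ comparisons? The usual way to balance a tree is to test whether the input reaches a centroid node. This does not help here, since that test amounts to verifying an arbitrary partial order. Nor are the comparisons known in advance: one unexpected outcome may change all the later ones. We know of no published bound below that of sorting for arbitrary trees of this size.

We answer the question affirmatively, with a deterministic algorithm making $O(n\lg\lg n)$ comparisons.

\subsection{Selection trees}

Let $X$ be a set of $n$ distinct keys. The input is an \emph{order}, i.e.\ a bijection $\pi:X\to\{0,\ldots,n-1\}$ giving the rank of each key. We consider algorithms that access the order through the following query.

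\begin{itemize}
\item \SELECT$(S,k)$, for $S\subseteq X$ and $1\leq k\leq|S|$, returns the $k$-th smallest key of $S$, called the \emph{selected} key, and the set of the keys in $S$ smaller than it.
\end{itemize}

A comparison is the case $|S|=2$, and the minimum and maximum of $S$ are the cases $k=1$ and $k=|S|$. A \emph{selection tree} is a finite rooted tree with a query at each internal node. The node has one child for each answer given by some order reaching it, so all leaves are reachable. To \emph{simulate} the tree is to find the leaf reached by $\pi$, using only comparisons between keys. As in~\cite{Fredman76,Miltersen26}, we count comparisons, and all other computation is free.

At any point of an algorithm, an order is \emph{consistent} if it agrees with all answers received so far. The consistent orders are the linear extensions of a partial order. Two keys are \emph{incomparable} if each precedes the other in some consistent order.

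\subsection{Earlier work on the information bound}

Kahn and Saks~\cite{KahnS84} showed that a partial order with $N$ linear extensions can be sorted with $O(\lg N)$ comparisons. Cardinal \emph{et al.}~\cite{CardinalFJJM10} matched the information bound for producing a given partial order, up to lower order and linear terms. Chan and Zheng~\cite{ChanZ22} generalized Fredman's technique to algebraic decision trees, where the additive term is $O(n\lg n)$.

Graham, Yao and Yao~\cite{GrahamYY80} introduced the \emph{set maxima} problem, which asks for the maxima of given sets of keys. For $n$ sets there are at most $4^n$ answers. Koml\'os~\cite{Komlos85} gave a linear bound for paths in a tree, and Goddard \emph{et al.}~\cite{GoddardKKS93} gave a randomized algorithm for $n$ arbitrary sets with $O(n)$ expected comparisons.

The work closest to ours is Miltersen's deterministic $O(n\lg\lg n)$ bound for set maxima~\cite{Miltersen26}. He considers \emph{plans}, recursive procedures that discard some keys, cut the remaining keys at the median, and continue separately on the two sides. He proves that a plan with $N$ possible records of cuts can be carried out with $O(\lg N+n\lg\lg n)$ comparisons. His algorithm uses the fact that the cuts are nested and have logarithmic depth. The sets in a selection tree can overlap in any way, and can depend on earlier answers in any way.

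\subsection{Results}

Our main result is the following.

\begin{theorem}
\label{thm:main}
Every selection tree on $n$ keys with $N$ leaves can be simulated by a deterministic algorithm making $O(\lg N+n\lg\lg n)$ comparisons in the worst case.
\end{theorem}

Every simulation needs $\lg N$ comparisons, so the theorem is optimal for every tree with $\lg N\geq n\lg\lg n$. If $D$ is the least depth and $L$ the least number of leaves of a comparison tree for some problem, then
\[
  \lg L\;\leq\; D\;=\;O(\lg L+n\lg\lg n)\,.
\]
Thus every deterministic comparison lower bound of order $\omega(n\lg\lg n)$ is, up to a constant factor, a bound on the logarithm of the number of leaves.

The theorem applies to any deterministic algorithm that accesses its keys through priority queues, with $N$ the number of possible sequences of answers from the queues. It also contains the bound for plans, since naming the median in each cut of a plan takes $O(n)$ bits in total. It further implies that an algorithm can be compressed to the entropy of its executions.

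\begin{corollary}
\label{cor:entropy}
Let $p$ be a positive probability distribution on the leaves of a selection tree. There is a deterministic simulation making $O(\lg\frac{1}{p(v)}+n\lg\lg n)$ comparisons on every order that reaches the leaf $v$.
\end{corollary}

The leaves of a selection tree partition the orders into classes, each consisting of the linear extensions of a partial order. Our second result is that this property alone gives nothing better than sorting.

\begin{theorem}
\label{thm:partition}
For infinitely many $n$, the orders of $n$ keys can be partitioned into $2^{O(n^{0.8})}$ classes, each the set of linear extensions of a partial order, such that every deterministic algorithm finding the class of the input makes $\Omega(n\lg n)$ comparisons in the worst case.
\end{theorem}

Table~\ref{tab:results} places the two theorems next to the earlier bounds.

\begin{table}[t]
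\centering
\caption{Deterministic comparison bounds for problems with $N$ outcomes}
\label{tab:results}
\medskip
\begin{tabular}{lll}
 & Outcomes & Comparisons \\
\hline
Fredman 1976 \cite{Fredman76} & Single permutations & $\lg N+2n$ \\
Miltersen 2026 \cite{Miltersen26} & Nested median cuts & $O(\lg N+n\lg\lg n)$ \\
\textbf{New} (Section~\ref{sec:simulation}) & Leaves of any selection tree & $O(\lg N+n\lg\lg n)$ \\
\hline
\textbf{New} (Section~\ref{sec:partitions}) & Partial orders, $N=2^{o(n)}$ & $\Omega(n\lg n)$ \\
\hline
\end{tabular}
\end{table}

\subsection{Structure of paper}

Section~\ref{sec:homes} defines the approximate ranks that the simulation tries to learn, and counts them by an encoding due to Miltersen. Section~\ref{sec:simulation} proves Theorem~\ref{thm:main} and Corollary~\ref{cor:entropy}. Section~\ref{sec:partitions} proves Theorem~\ref{thm:partition}.

\section{Homes and clusters}
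\label{sec:homes}

We assume $n\geq16$, and let $K=\ceil{\lg n}$ and $\ell=\ceil{\lg K}\geq2$. A \emph{dyadic interval} is a set $\{i2^j,\ldots,(i+1)2^j-1\}\subseteq\{0,\ldots,2^K-1\}$ with integers $i,j\geq0$.

Let $G$ be a directed graph on $X$. An order \emph{respects} $G$ if all edges go from a smaller to a larger key. Fix such an order $\pi$. For a dyadic interval $I$, let $G[I]$ be the subgraph induced by the keys with rank in $I$. Components are taken without regard to directions.

The \emph{home} of a key $x$, written $\home(x)$, is the largest dyadic interval $I\ni\pi(x)$ such that the component of $x$ in $G[I]$ has at most $K$ keys. This component is the \emph{cluster} of $x$. Two keys in a cluster also share their component in all larger dyadic intervals, so they have the same home. Hence the clusters partition $X$.

\begin{lemma}
\label{lem:edge}
If $x$ and $y$ are equal or adjacent in $G$, and their homes intersect, then they are in the same cluster. In particular, this holds if they are adjacent and $\pi(y)\in\home(x)$.
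\end{lemma}
\begin{proof}
Intersecting dyadic intervals are nested, say $\home(y)\subseteq\home(x)$. Then $y$ is in the component of $x$ in $G[\home(x)]$.
\end{proof}

We call $(\home(x))_{x\in X}$ the \emph{home vector} of $G$ and $\pi$. The next lemma and its proof are those of Miltersen~\cite[Lemma~3]{Miltersen26}, restated for dyadic intervals.

\begin{lemma}
\label{lem:count}
For a fixed graph $G$, the orders respecting $G$ give at most $2^{6n}K^n=2^{O(n\ell)}$ different home vectors.
\end{lemma}
\begin{proof}
An edge has \emph{level} $j$ if the smallest dyadic interval containing the ranks of both its ends has length $2^j$. Let $\zeta(x)$ be the binary representation of $\pi(x)$ read in base four, and give the edge from $u$ to $v$ the weight $\zeta(v)-\zeta(u)$. An edge of level $j$ has weight between $\frac23 4^{j-1}$ and $\frac43 4^{j-1}$, so edges of lower level are lighter.

Enumerate the spanning forests of $G$ independently of $\pi$, and let $F$ be the first one of minimum weight. The weight of a forest depends only on $\zeta$ and its in- and out-degrees, so $F$ is the first spanning forest with its degrees. Both degree sequences have sum at most $n$. This leaves at most $2^{4n}$ choices for $F$, and there are at most $K^n$ choices for the levels of its edges.

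Since $F$ has minimum weight, its edges of level at most $j$ have the same components as the edges of level at most $j$ in $G$. These are the components of the graphs $G[I]$ with $|I|=2^j$. We therefore know all these components, and the length of every home.

Call a component \emph{big} if it has more than $K$ keys. The inclusion-minimal big components are disjoint, so there are at most $n/K$ of them. For each of them we record the rank of its first key in a fixed listing of $X$, using at most $n$ bits in total. If $\home(x)$ has length $2^j<2^K$, then the component of $x$ in the enclosing dyadic interval of length $2^{j+1}$ is big. It contains a recorded key, whose rank identifies that interval. One more bit for each $x$ tells which half is $\home(x)$.
\end{proof}

The \emph{graph of a leaf} of a selection tree has, for each query \SELECT$(S,k)$ on the path to the leaf, an edge between the selected key and each other key in $S$. The edges are directed as the answer says, so every order reaching the leaf respects its graph.

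\section{Simulating selection trees}
\label{sec:simulation}

The simulation follows the path of the input in the tree. It uses two data structures, which we first explain informally, then define and analyse, and finally combine.

\subsection{Brackets and sequences}

\emph{Brackets}: We keep a sorted list of pivots, and enclose each key between two of them. Once both ends of an edge have brackets inside their homes, either the brackets tell their order or they are in the same cluster. The homes depend on queries that we have not yet seen. We therefore let all possible home vectors vote on how to narrow a bracket. Voting on the position of a key goes back to Fredman~\cite{Fredman76} and is also used in~\cite{Miltersen26}. The multiplicative updates of the votes are in the style of Littlestone and Warmuth~\cite{LittlestoneW94}.

\emph{Sequences}: Sorting all clusters would cost $O(n\ell)$ comparisons. However, we do not know the clusters, and we cannot tell when a bracket is narrow enough. We keep the keys in sorted sequences. When we need the order of two keys, we spend $O(\ell)$ comparisons on merging their sequences near the two keys. This makes progress if the keys are in the same cluster, and does little harm otherwise.

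These merges can interleave unrelated clusters. We deal with this in the analysis, by adding all pairs that become neighbours in a sequence to the graph defining the clusters. The homes then depend on the run of the simulation. The argument is not circular, because each merge can be described by $O(\ell)$ bits, and we follow it by a sufficiently large multiple of $\ell$ narrowing steps. The description is this short only if the tree has small sets and moderate depth, so we first transform the tree into one of this kind.

\subsection{The representation details}

The \emph{bracket structure} is built for a finite set $\V$ of vectors $(I_x)_{x\in X}$ of intervals of integers. It stores a sorted list of \emph{pivots}. Initially these are two sentinels, with ranks $-\infty$ and $+\infty$. A \emph{gap} is the space between two consecutive pivots. Each key $x$ has a \emph{bracket}, a pair of pivots with $\lo(x)\leq x\leq\hi(x)$, initially the sentinels. The \emph{gaps of $x$} are the gaps between $\lo(x)$ and $\hi(x)$. If $x$ is a pivot, then $\lo(x)=\hi(x)=x$, and $x$ has no gaps.

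A new pivot splits a gap into a left and a right gap. The current gaps are thus the leaves of a binary tree with at most $n$ internal nodes, and each gap has an \emph{address}, a string of lefts and rights.

The \emph{borders} of an interval $\{a,\ldots,b\}$ are $a-\frac12$ and $b+\frac12$. An \emph{adviser} consists of a vector in $\V$, a binary tree with at most $n$ internal nodes, and an order-preserving assignment of the $2n$ borders of the vector to the leaves of this tree. There are at most $|\V|\,2^{O(n)}$ advisers. To \emph{place} a border, an adviser extends the address of its leaf by infinitely many lefts, and takes the unique current gap whose address is a prefix of the result. Note that when a gap is split, a border placed in it is afterwards placed in one of its two parts. Every adviser has a weight, initially one.

The \emph{sequence structure} stores a partition of $X$ into sorted sequences, initially singletons. We write $x^-$ and $x^+$ for the predecessor and successor of $x$ in its sequence. For sequences $A$ and $B$, an \emph{alternation} is a pair $(u,v)$ of keys, one from each sequence, such that $v$ immediately follows $u$ in the sorted order of $A\cup B$. To \emph{splice} at $(u,v)$ is to exchange the suffix after $u$ with the suffix starting at $v$. This moves every key of $A\cup B$ that is at least $v$ to the other sequence. A splice needs no comparisons, keeps both sequences sorted, removes the alternation $(u,v)$, and leaves the other alternations unchanged. Splices commute, and an empty sequence is discarded.

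A \emph{labelling} is a function $\lambda:X\to\{1,\ldots,K\}$. Each of the $K^n$ labellings has a weight, initially one.

\subsection{The operations}

Both structures choose among a range of positions by a vote. A \emph{median} of the votes is a position in the range such that the votes strictly to its left, and those strictly to its right, each carry at most half of the weight voting. Here and below, all free choices are made by fixed rules.

\begin{itemize}
\item \STEP$(x)$ does nothing if $x$ is a pivot. Otherwise each adviser that places a border of its interval $I_x$ in a gap of $x$ picks one such border, and votes for that gap. We compare $x$ with the two ends of a median gap. If $x$ lies in this gap, it becomes a pivot. If not, we narrow its bracket so that all gaps of $x$ lie strictly on one side of the median gap. The weight of each voter is then multiplied by $\frac32$ if the border it picked is still placed in a gap of $x$, and by $\frac12$ otherwise.

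\item \ZIP$(y,z)$ takes two keys in different sequences. It finds a first alternation of the two sequences, and then finds the neighbouring ones by walking right and left. At the end it splices at all alternations found. The sequences do not change before that.

\emph{The first alternation.} Compare $y$ and $z$, and rename them so that $y<z$. By binary search among $y$ and the next $K$ keys in its sequence, find the last key $u$ smaller than $z$. By binary search among $z$ and the preceding $K$ keys in its sequence, find the first key $v$ larger than $u$. (Fewer keys are searched if a sequence ends earlier.) If $u$ is $K$ positions from $y$, or $v$ is $K$ positions from $z$, the operation ends without changes. Otherwise $(u,v)$ is an alternation.

\emph{Walking right.} Let $(u,v)$ be the last alternation found. If $u^+$ does not exist, there is no later alternation and the walk ends. Otherwise the next alternation is $(t,u^+)$, where $t$ is the last key smaller than $u^+$ in the sequence of $v$. We \emph{search} for $t$ among the keys from $v$ onwards. A \emph{probe} of a key $t'$ compares $u^+$ with $t'$ and with its successor, if there is one. The probe is a \emph{hit} if $t'=t$, and then the walk goes on to the next search. Otherwise it is a \emph{miss}, and tells on which side of $t'$ the key $t$ lies.

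At the start of a walk all labellings are \emph{active}. In a search, an active labelling $\lambda$ votes for the first key from $v$ onwards whose successor does not exist or has a label larger than $\lambda(u^+)$. We probe a median of the votes among the positions still possible. A hit changes no weights. After a miss, the active labellings whose vote is still possible have their weight multiplied by $\frac32$. The other active labellings have their weight halved, and are inactive for the rest of the walk.

A walk makes at most $16\ell$ probes. If it uses them all, it ends with one final search, which is the unfinished one or else the next one. This is a binary search among $v$ and the next $K$ keys, and its result is discarded if it is $K$ positions from $v$.

\emph{Walking left} starts again from the first alternation. It is the mirror image of walking right, with the order of both keys and labels reversed.
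\end{itemize}

A {\STEP} makes at most two comparisons, and a {\ZIP} makes $O(\ell)$ comparisons. The state of each structure is determined by the arguments of its own operations and the outcomes of its own comparisons.

\subsection{Analysis of the operations}

Fix the order $\pi$, and a vector $(I_x)\in\V$ with $\pi(x)\in I_x$ for all $x$. We say that $x$ is \emph{located} if the ranks of $\lo(x)$ and $\hi(x)$ are both in $I_x$. A located key stays located. The structure knows neither the vector nor which keys are located.

\begin{lemma}
\label{lem:step}
In any finite sequence of {\STEP} operations, $O(n+\lg|\V|)$ operations are applied to keys that are not located at the time.
\end{lemma}
\begin{proof}
In a {\STEP}, at most half of the weight voting is multiplied by $\frac32$, and the rest is halved. So the total weight never exceeds the number of advisers. A border of $I_x$ that is no longer placed in a gap of $x$ never returns to one. Hence each adviser is halved at most $2n$ times.

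Consider the adviser consisting of $(I_x)$, the tree of gaps at the end of the sequence, and the assignment of each border to the final gap that contains it under $\pi$. This adviser places all borders correctly at all times. If $x$ is not located, then $x$ is not a pivot, and a border of $I_x$ lies between the ranks of $\lo(x)$ and $\hi(x)$. The adviser then votes in \STEP$(x)$. If this happens $U$ times, then
\[
  (3/2)^{U-2n}\,2^{-2n}\;\leq\;|\V|\,2^{O(n)}\,.\qedhere
\]
\end{proof}

A \emph{link} is a pair $(x,x^+)$ of keys that are consecutive in a sequence at the end of some {\ZIP}. The next lemma bounds the number of operations inside clusters, even when they are mixed with arbitrary other operations.

\begin{lemma}
\label{lem:zip}
Consider $R$ {\ZIP} operations from the initial state, and a graph $G$ that is respected by $\pi$ and contains all their links. At most $3n+R/4$ of the operations have both arguments in the same cluster of $G$.
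\end{lemma}
\begin{proof}
Let $\lambda^*(x)\in\{1,\ldots,K\}$ be the position of $x$ in the sorted order of its cluster. Call $x$ \emph{tight} if $x^+$ exists and is in the cluster of $x$. We use the potential $\Phi=\sum_x\varphi(x)$, where
\[
  \varphi(x)=\begin{cases}
    \lg\bigl(\lambda^*(x^+)-\lambda^*(x)\bigr) & \text{if $x$ is tight,}\\
    2\ell & \text{otherwise.}
  \end{cases}
\]
Summing logarithms of distances between neighbours is the method of Farach and Thorup~\cite{FarachT98} and of Iacono and \"Ozkan~\cite{IaconoO10} for analysing merges. A tight key has $0\leq\varphi(x)\leq\ell$, and initially $\Phi=2n\ell$.

\medskip\noindent\emph{A single splice.}
We claim that a splice at $(u,v)$ does not increase $\Phi$, and does not decrease the number of tight keys in any cluster. Moreover, if it increases the number of tight keys, then $\Phi$ drops by at least $\ell$.

Before the splice $v^-<u<v<u^+$, as far as these keys exist. Only $u$ and $v^-$ get new successors, namely $v$ and $u^+$. The pair $(u,v)$ is a link at the end of the operation, so it is an edge of $G$. If $u$ was tight then $\pi(v)\in\home(u)$, and if $v^-$ was tight then $\pi(u)\in\home(v)$. In either case Lemma~\ref{lem:edge} puts $u$ and $v$ in the same cluster. So $u$ is tight afterwards, with a term no larger than the old term of the tight key. If at most one of $u$ and $v^-$ was tight, the claim follows, since every further term involved was $2\ell$. If both were tight, all four keys are in one cluster and both stay tight. With $a,b,c$ the differences between the labels of the four keys in sorted order, the claim follows from $b(a+b+c)\leq(a+b)(b+c)$.

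\medskip\noindent\emph{An operation inside a cluster.}
Let $y\in A$ and $z\in B$ be the arguments of a {\ZIP}, and suppose that both are in a cluster $C$ with home $I$. Let $Y$ be the set of keys in $A\cup B$ with rank in $I$. The sets $Y\cap A$ and $Y\cap B$ are connected by links and contain $y$ and $z$, respectively. Hence $Y=(A\cup B)\cap C$, and $|Y|\leq K$. It follows that the first alternation is found and lies in $Y$. The alternations in $Y$ are consecutive among all alternations of $A$ and $B$.

Call a search \emph{good} if the alternation it looks for and the next one in the direction of the walk both lie in $Y$. The good searches of a walk come before its other searches. In a good search to the right, $u^+$ and all keys from $v$ to $t^+$ are in $C$, so $\lambda^*$ votes for $t$. The same holds to the left. Therefore $\lambda^*$ is active in all good searches, and each miss in a good search multiplies its weight by $\frac32$.

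Suppose that a walk makes fewer than $16\ell$ probes in good searches. Then it completes all of them, and at most one alternation in $Y$ remains in its direction. This alternation is found by further probes or, since $|Y|\leq K$, by the final binary search. Thus the operation is of at least one of the following types.
\begin{itemize}
\item[(a)] All alternations in $Y$ are found.
\item[(b)] Some walk has at least $8\ell$ hits in good searches.
\item[(c)] Some walk has at least $8\ell$ misses in good searches.
\end{itemize}

In type (a), the number of tight keys in $Y$ grows from $|Y|-2$ to $|Y|-1$, and the other keys in $C$ are not affected. By the claim, $\Phi$ drops by at least $\ell$.

In type (b), consecutive alternations $(u_i,v_i)$ in $Y$ are found for $0\leq i\leq r+1$, where $r=8\ell-2$. As splices commute, we may perform those with $1\leq i\leq r$ first. Before them, $u_i$ has successor $v_{i+1}$ for $0\leq i\leq r$. After them, $u_i$ has successor $v_i$ for $1\leq i\leq r$, and $u_0$ has successor $v_{r+1}$. No other successor changes. Let $d_i=\lambda^*(v_i)-\lambda^*(u_i)\geq1$. Since
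\[
  \lambda^*(v_{i+1})-\lambda^*(u_i)\;\geq\; d_i+d_{i+1}\;\geq\;2\sqrt{d_id_{i+1}}\,,
\]
the terms of $u_0,\ldots,u_r$ add up to at least $r+1+\sum_{i=1}^r\lg d_i$ before the splices. Afterwards they add up to at most $\ell+\sum_{i=1}^r\lg d_i$. So $\Phi$ drops by at least $r+1-\ell\geq\ell$.

No splice in any operation increases $\Phi$, so at most $2n$ operations have type (a) or (b).

For type (c), note that the total weight of the labellings never increases, and that $\lambda^*$ is halved at most once in each of the at most $2R$ walks. If $P$ is the total number of misses in good searches, then $(3/2)^P\,2^{-2R}\leq K^n$, which gives $P\leq2n\ell+4R$. As $\ell\geq2$, at most $P/(8\ell)\leq n/4+R/4$ operations have type (c).
\end{proof}

\subsection{The simulation}

Consider an algorithm that maintains brackets and has reached a node with query \SELECT$(S,k)$. If all consistent orders give the same answer, it moves to the corresponding child for free. Otherwise we call the query \emph{open}.

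A \emph{candidate} is a key that is selected by the query in some consistent order. To define the \emph{guard} $w$, take $k$ keys of $S$ with the smallest values of $\lo$, and among them a key with the largest value of $\hi$. Finding the candidates and the guard takes no comparisons. From now on, ``located'' refers to a home vector.

\begin{lemma}
\label{lem:query}
Let $m$ be the key selected under $\pi$. Let the homes be defined by a graph that is respected by $\pi$ and contains the graph of the leaf reached by $\pi$.
\begin{itemize}
\item[(i)] If the guard is located, then every located candidate is in the cluster of $m$.
\item[(ii)] A key of $S$ that is not a candidate is on the same side of the selected key in all consistent orders. If the query is open, then some two candidates are incomparable.
\end{itemize}
\end{lemma}
\begin{proof}
Let $y$ be the selected key in any consistent order. In this order at least $k$ keys $x\in S$ satisfy $\lo(x)\leq y$, so $\lo(w)\leq y$. Any $k$ keys of $S$ include one that is at least $y$, so $y\leq\hi(w)$. Consequently $\lo(w)\leq\hi(y)$ and $\lo(y)\leq\hi(w)$. These two relations are between pivots, so they also hold in $\pi$.

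Now let $w$ be located. Taking $y=m$ gives $\pi(m)\in\home(w)$, so $\home(w)=\home(m)$ by Lemma~\ref{lem:edge}. The bracket of a located candidate $y$ meets the bracket of $w$, so $\home(y)$ meets $\home(m)$. A second use of Lemma~\ref{lem:edge} proves (i).

Any two linear extensions of a partial order are connected by swaps of adjacent incomparable keys. Such a swap changes the answer only if one of the two keys is selected before it and the other after it. Then both keys are candidates, and no other key changes side. This proves (ii).
\end{proof}

Let $T$ be a selection tree with $N$ leaves, and put $H=n\ell+\lg N$. Using only brackets, we first obtain a tree with small sets whose depth exceeds our goal by a factor $K$.

\begin{lemma}
\label{lem:thin}
There is a selection tree $T'$ with $2^{O(H)}$ leaves, depth $O(KH)$, and sets of size at most $2K$, such that the leaf reached in $T'$ determines the leaf reached in $T$.
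\end{lemma}
\begin{proof}
For each order, take its home vector with respect to the graph of its leaf in $T$. Let $\V$ be the set of these vectors. By Lemma~\ref{lem:count}, $\lg|\V|=O(H)$.

We describe $T'$ as an algorithm that follows $T$ and maintains the bracket structure for $\V$. It hands out \emph{tokens} to keys, and performs \STEP$(x)$ each time $x$ has received another $K$ tokens. As long as the current query \SELECT$(S,k)$ is open, it performs the following round, where $Q$ is the set of candidates.
\begin{itemize}
\item If $|Q|>2K$, give $2K$ tokens to the guard, and one token to each of $2K$ candidates.
\item If $|Q|\leq2K$, ask \SELECT$(Q,k-j)$, where $j$ is the number of keys in $S\setminus Q$ below the selected key. By Lemma~\ref{lem:query}(ii), $j$ is known, and this answers the query. Since the query was open, the selected key $m$ was incomparable with some $c\in Q$. Give one token to $m$ and one to $c$.
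\end{itemize}

Consider any finite initial part of the run. Call a token \emph{useful} if its receiver was not located at the start of the round. In a round of the first kind, either the guard is not located, or by Lemma~\ref{lem:query}(i) at most $K$ candidates are located. So at least $K$ of the $4K$ tokens are useful. In a round of the second kind, the brackets of $m$ and $c$ meet, since the two keys were incomparable. If neither token is useful, Lemma~\ref{lem:edge} puts $m$ and $c$ in the same cluster. There are at most $nK/2$ pairs inside clusters, and each occurs at most once, as it is comparable afterwards. With $\tau$ tokens in total, of which $\tau'$ are useful, we get $\tau\leq4\tau'+nK$.

Let $U_x$ be the number of operations \STEP$(x)$ performed while $x$ is not located. Before the last round in which $x$ gets a useful token, it has received fewer than $K(U_x+1)$ tokens. In that round it receives at most $3K$. By Lemma~\ref{lem:step},
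\[
  \tau'\;\leq\; K\sum_x(U_x+4)\;=\;O(KH)\,.
\]
Hence $\tau=O(KH)$. The algorithm therefore ends after $O(KH)$ rounds and at most $\tau/K=O(H)$ steps, which bounds the depth of $T'$.

The answers to the queries \SELECT$(Q,k-j)$ can be read from the leaf of $T$. So a run is determined by this leaf and the outcomes of the $O(H)$ comparisons in the steps. Thus $T'$ has at most $N\,2^{O(H)}=2^{O(H)}$ leaves.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
We simulate the tree $T'$ from Lemma~\ref{lem:thin}. Let $D=O(KH)$ be its depth, and let $R=\ceil{16H/\ell}$. Note that $R\geq16n$.

We first define the set $\V$, without reference to the simulation. A \emph{schedule} for a leaf of $T'$ is a sequence of at most $R$ ordered pairs of keys, where the $i$-th pair is taken from the set of the $j_i$-th query on the path to the leaf, for some $j_1\leq j_2\leq\cdots$. Since $D/R=O(K\ell)$, the number of schedules for a leaf is at most
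\[
  \binom{D+R}{R}(2K)^{2R}\;=\;2^{O(R\ell)}\,.
\]
Given an order and a schedule for its leaf, apply {\ZIP} to the pairs in turn, starting from the initial state and skipping pairs that are in the same sequence. Let $G$ be the graph of the leaf together with all links created. The order respects $G$. Let $\V$ be the set of the resulting home vectors, over all orders and schedules.

The graph $G$ is determined by the leaf, the schedule, and the outcomes of $O(R\ell)$ comparisons. So there are $2^{O(H+R\ell)}=2^{O(R\ell)}$ such graphs, and Lemma~\ref{lem:count} gives $\lg|\V|=O(R\ell)$. The bound in Lemma~\ref{lem:step} for $\V$ is therefore at most $\gamma R\ell$, for an absolute integer constant $\gamma$.

The simulation follows $T'$, and maintains the sequence structure and a fresh bracket structure for this $\V$. As long as the current query is open, it performs the following round.
\begin{itemize}
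\item Let $w$ be the guard, and let $y$ and $z$ be two incomparable candidates, which exist by Lemma~\ref{lem:query}(ii). Perform \ZIP$(y,z)$. Then apply {\STEP} $4\gamma\ell$ times to each of $w$, $y$ and $z$.
\end{itemize}
The sequences are sorted in every consistent order, so $y$ and $z$ are in different sequences, as {\ZIP} requires. A round makes $O(\ell)$ comparisons.

Suppose that the simulation performs at least $R$ rounds on some order $\pi$. The pairs $(y,z)$ of the first $R$ rounds form a schedule for the leaf reached by $\pi$. Let $G$ be the graph defined above for $\pi$ and this schedule. Its home vector is in $\V$. It contains the links of these $R$ rounds, because the sequence structure depends only on its own arguments and comparisons. We count the first $R$ rounds, using the homes and clusters of $G$.
\begin{itemize}
\item In at most $n$ rounds, some key becomes located.
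\item In at most $\gamma R\ell/(4\gamma\ell)=R/4$ rounds, one of $w$, $y$ and $z$ is still not located at the end of the round. This follows from Lemma~\ref{lem:step}.
\item In each remaining round, $w$, $y$ and $z$ are located from the start. By Lemma~\ref{lem:query}(i), $y$ and $z$ are in the same cluster. By Lemma~\ref{lem:zip}, there are at most $3n+R/4$ such rounds.
\end{itemize}
Hence $R\leq4n+R/2$, contradicting $R\geq16n$. So the simulation reaches the leaf in fewer than $R$ rounds, and makes $O(R\ell)=O(\lg N+n\lg\lg n)$ comparisons.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:entropy}]
Contract all nodes with a single child. Every answer now makes a new pair of keys comparable, so the depth is at most $n^2$. A node has at most $n2^n$ children. For a number $h$, let $T_h$ consist of the paths to the leaves $v$ with $p(v)\geq2^{-h}$, with all other children of the nodes on these paths added as leaves. Then $T_h$ has at most $2^hn^32^n$ leaves. We simulate $T_h$ by Theorem~\ref{thm:main} for $h=n\ell,2n\ell,4n\ell,\ldots$, skipping empty trees, until the result is a leaf of the original tree. Each simulation makes $O(h)$ comparisons. On an order reaching $v$, we stop at the latest when $h\geq\lg\frac1{p(v)}$.
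\end{proof}

\paragraph*{Remarks}

Some additive term is necessary in Theorem~\ref{thm:main}. The tree that scans a list until its first descent has $n$ leaves, and confirming that the list is sorted takes $n-1$ comparisons. We leave open whether $n\lg\lg n$ can be replaced by $n$. The factor $\lg\lg n$ enters both through the levels in Lemma~\ref{lem:count} and through the sorting of clusters of size $\lg n$.

The simulation can be computed from the tree, but it enumerates orders, advisers and labellings. We make no claim about its running time.

\section{Partitions into partial orders}
\label{sec:partitions}

To prove Theorem~\ref{thm:partition} we use a Boolean function with which Savick\'y~\cite{Savicky02} separated partitions into subcubes from decision trees, and we make each of its variables cost $\Omega(\lg n)$ comparisons to read.

Let $g(a,b,c,d)=1$ if $2a+b+c+d\geq3$, and let $g=0$ otherwise. The set $g^{-1}(1)$ is the disjoint union of the subcubes ${*}111$, $110{*}$, $1{*}10$ and $10{*}1$. Complementing all bits gives a partition of $g^{-1}(0)$. Let $f$ be the function of $q=4^h$ variables computed by a complete tree of $g$-gates of height $h$. By induction on $h$, the inputs of $f$ are partitioned into subcubes on which $f$ is constant, each fixing exactly $3^h$ variables. There are $2^{3^h}$ of these subcubes.

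On the other hand, an adversary can keep the value of $f$ undetermined until all variables have been read. For a single gate, it answers $0$ for the first two inputs read among $b,c,d$, and $1$ for any other input that is not the last one read. The value of the gate then equals its last input. In the tree, an input of a gate counts as read when all variables below it have been read. The adversary chooses the last of these variables so that the input gets the value prescribed at that gate. We call this the \emph{bit adversary}.

We take $n=2q$ keys $e_1,\ldots,e_q,x_1,\ldots,x_q$. The orders in which $e_1,\ldots,e_q$ is not increasing are classified by the position of the first descent. In all other orders, let the \emph{slot} of $x_i$ be the number of keys $e_j$ below it, and let the $i$-th variable of $f$ be the parity of this slot. Such an order is classified by the subcube containing its variables, together with the slots of the $3^h$ keys $x_i$ whose variables the subcube fixes. Each class is the set of linear extensions of a partial order. Since $\log_43<0.8$, the number of classes is at most
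\[
  q+2^{3^h}(q+1)^{3^h}\;=\;2^{O(n^{0.8})}\,.
\]

For the lower bound we use the standard adversary that moves keys down a binary tree, as in Borodin \emph{et al.}~\cite{BorodinGLY81}. It fixes $e_1<\cdots<e_q$, and keeps for each $x_i$ a dyadic interval of possible slots, initially $\{0,\ldots,q-1\}$. Keys in the same slot are ordered by index.

Consider a comparison that the intervals do not decide. If one of its keys has an interval of length at least four, the adversary decides it by halving such intervals. For a comparison with $e_j$, it takes a half lying on one side of $e_j$. For two equal intervals, it takes opposite halves. For two strictly nested intervals, it takes the half of the larger one that avoids the smaller one. If all intervals involved have length at most two, it reduces each interval of length two to the slot whose parity is given by the bit adversary. This also decides the comparison. In all cases at most two intervals are halved.

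As long as some interval contains two slots, the bit adversary has not been asked for all variables. Both values of $f$ then occur in consistent orders, so the class is not determined. Each of the $q$ intervals must therefore be halved $\lg q$ times. This takes at least $\frac12q\lg q=\Omega(n\lg n)$ comparisons, and Theorem~\ref{thm:partition} follows.

\appendix

\section{Notation}

\begin{center}
\begin{tabular}{cl}
Symbol & Meaning \\
\hline
$X$, $n$ & the set of keys and its size \\
$\pi(x)$ & rank of the key $x$ \\
$T$, $N$ & a selection tree and its number of leaves \\
$K$ & bound on the cluster size, $K=\ceil{\lg n}$ \\
$\ell$ & $\ceil{\lg K}$ \\
$H$ & $n\ell+\lg N$ \\
$G[I]$ & subgraph induced by the keys with rank in $I$ \\
$\home(x)$ & largest dyadic interval in which the component of $x$ has at most $K$ keys \\
$\V$ & set of interval vectors for the bracket structure \\
$\lo(x)$, $\hi(x)$ & the bracket of $x$ \\
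$x^-$, $x^+$ & neighbours of $x$ in its sequence \\
$\lambda^*(x)$ & position of $x$ in its cluster \\
$m$, $w$, $Q$ & selected key, guard and candidates of a query \\
$R$ & number of {\ZIP} operations, and bound on the number of rounds \\
\hline
\end{tabular}
\end{center}

\end{document}
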